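\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\um}{u_{\max}}

\title{A Wiener test for prescribing \\ inner parts and deficiency measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ivrii's description of the inner parts of derivatives of inner functions amounts to a classification of the nearly-maximal solutions of $\Delta u = 4e^{2u}$ in the disk. We classify the nearly-maximal solutions of $\Delta u = f(u)$ in a ball of any dimension, for every continuous non-decreasing $f \ge 0$ which satisfies the Keller-Osserman condition. They are in bijection with the boundary measures that pass an explicit test of Wiener type. For $f(u) = u_+^q$, this closes the gap left by the work of Ivrii and Nicolau and of Fang and He. The same test determines, up to countable products, the inner parts of derivatives of inner functions with $F' \in H^p$. It also identifies the cyclic singular inner functions in Bergman spaces with exponential weights.
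\end{abstract}

\section{Introduction}

By the Schwarz lemma, a holomorphic self-map $F$ of the unit disk satisfies
$$
\lambda_F \, := \, \frac{|F'|}{1-|F|^2} \, \le \, \frac{1}{1-|z|^2} \, =: \, \lambda_\D.
$$
The ratio $\lambda_F/\lambda_\D$ vanishes at the critical points of $F$, but it may also degenerate along a measure on the unit circle. When $F$ belongs to the class $\mathscr J$ of non-constant inner functions with derivative in the Nevanlinna class, both effects are recorded by the inner part $\inn F' = BS_\mu$. Here $B$ is a Blaschke product and $S_\mu$ is the singular inner function with measure $\mu = \sigma(F')$.

A compact subset $E$ of the circle is a {\em Beurling-Carleson set} if $\log \dist(\cdot, E)$ is integrable. In response to a question of K.~Dyakonov \cite{dyakonov}, O.~Ivrii \cite{ivrii} proved:

\begin{theorem}[Ivrii]
\label{ivrii-thm}
A function $F \in \mathscr J$ is determined by $\inn F'$ up to post-composition with an element of $\aut(\D)$. An inner function $BS_\mu$ arises in this way if and only if $\mu$ is concentrated on a countable union of Beurling-Carleson sets.
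\end{theorem}

Since $u = \log \lambda_F$ solves $\Delta u = 4e^{2u}$ away from the critical points, this is also a theorem about a semilinear equation. In this paper, we extend it to all dimensions and all monotone non-linearities. Let $\B$ be the unit ball in $\mathbb{R}^n$, $n \ge 2$, and let $m$ be the normalized surface measure on $\Sp = \partial \B$. Suppose $f: \mathbb{R} \to [0,\infty)$ is continuous, non-decreasing, positive on $(0,\infty)$, and satisfies the {\em Keller-Osserman condition}
\begin{equation}
\label{eq:ko}
\int_1^\infty \frac{ds}{\sqrt{2\mathcal F(s)}} < \infty, \qquad \mathcal F(s) = \int_0^s f.
\end{equation}
This is the condition under which $\Delta u = f(u)$ has a maximal solution $\um$ in $\B$. To allow for critical points, we fix a measure $\nu \ge 0$ in $\B$ with $\int (1-|x|)\, d\nu < \infty$ and consider
\begin{equation}
\label{eq:pde}
\Delta u = f(u) + \nu.
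\end{equation}
A solution is {\em nearly-maximal} if $\limsup_{r \to 1} \int_\Sp (\um - u)(r\zeta)\, dm < \infty$. In this case, the measures $(\um - u)(r\zeta)\, dm$ converge weakly to a finite measure $\mu \ge 0$, the {\em deficiency measure} of $u$.

By a {\em gauge}, we mean a continuous, concave, increasing, unbounded function $\Phi$ on $[0,\infty)$ with $\Phi(0) = 0$. Its right derivative is denoted by $\Phi'$. To $f$, we attach the gauge
$$
\Phi_f(\lambda) = \int_0^\infty \min \biggl (1, \frac{\lambda}{\sqrt{2\mathcal F(s)}} \biggr ) ds.
$$

\begin{definition}
Let $\mu \ge 0$ be a finite measure on $\Sp$ with Poisson extension $P_\mu$. We say that $\mu$ is {\em $\Phi$-admissible} if the {\em Wiener integral}
$$
W_\Phi \mu(\xi) = \int_0^1 \Phi' \biggl ( \frac{P_\mu((1-t)\xi)}{t} \biggr ) \frac{dt}{t^2}
$$
is finite for $\mu$-a.e.~$\xi \in \Sp$.
\end{definition}

Our main result is:

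\begin{theorem}
\label{main-thm}
For any $n$, $f$ and $\nu$ as above, the map $u \to \mu$ is a bijection from the nearly-maximal solutions of (\ref{eq:pde}) onto the $\Phi_f$-admissible measures.
\end{theorem}

No convexity or doubling assumption is made on $f$. For $n=2$ and $f(s) = 4e^{2s}$, the admissible measures are those concentrated on countable unions of Beurling-Carleson sets. We thus recover Theorem \ref{ivrii-thm}, along with its extension to general $\nu$ in \cite{stable}.

Beyond the exponential, the problem has been studied for $f(s) = s_+^q$ in the disk. Let $q > 3$ and $\alpha = \frac{q-3}{q-1}$. A closed null set is {\em $\alpha$-Beurling-Carleson} if its complementary arcs satisfy $\sum |J|^\alpha < \infty$. Ivrii and A.~Nicolau \cite[Theorem 1.3]{IN} showed that deficiency measures live on countable unions of such sets, and that the corresponding condition with any exponent $\beta < \alpha$ is sufficient. They asked whether the necessary condition is also sufficient. P.~Fang and Y.~He \cite{FH} recently gave a counterexample. Since $\Phi_f$ is a multiple of $\lambda^{2/(q+1)}$, Theorem \ref{main-thm} supplies the exact condition:

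\begin{corollary}
\label{power-cor}
Let $q > 1$ and $n \ge 2$. A measure $\mu$ is the deficiency measure of a nearly-maximal solution of $\Delta u = u_+^q$ in $\B$ if and only if
$$
\int_0^1 \biggl ( \frac{t}{P_\mu((1-t)\xi)} \biggr )^{\frac{q-1}{q+1}} \frac{dt}{t^2} < \infty, \qquad \text{for } \mu\text{-a.e. } \xi.
$$
In particular, there are nearly-maximal solutions other than $\um$ precisely when $q > \frac{n+1}{n-1}$.
\end{corollary}

The last assertion holds because $P_\mu((1-t)\xi) \lesssim t^{1-n}$, with the reverse bound at an atom. As an example, take a symmetric Cantor set in the circle with $2^k$ arcs of length $\ell_k$ in generation $k$, where $\ell_{k+1}/\ell_k$ stays in a compact subset of $(0,1/2)$. Its natural measure has $P_\mu((1-\ell_k)\xi) \asymp 2^{-k}/\ell_k$ on the set. It is therefore a deficiency measure exactly when $\sum (2^k \ell_k^\alpha)^{1/(2-\alpha)} < \infty$, while the set is $\alpha$-Beurling-Carleson as soon as $\sum 2^k \ell_k^\alpha < \infty$.

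The Wiener integral also refines Theorem \ref{ivrii-thm} within function theory. For a gauge $\Phi$, let $\mathscr J_\Phi$ consist of the $F \in \mathscr J$ with $\int \Phi(|F'|)\, dm < \infty$. The gauge $\log(1+\lambda)$ gives all of $\mathscr J$, and $\lambda^p$ with $0 < p < 1$ gives the inner functions with $F' \in H^p$.

\begin{theorem}
\label{inner-thm}
Suppose $\Phi(\lambda) \gtrsim \log(1+\lambda)$. An inner function $BS_\mu$ is a finite or infinite product of functions $\inn F_j'$ with $F_j \in \mathscr J_\Phi$ if and only if $\mu$ is $\Phi$-admissible.
\end{theorem}

For $H^p$, the test is the one in Corollary \ref{power-cor} with the exponent $1-p$. Earlier results in this direction concern the special case $F = S_\mu$: see \cite{cullen, IN, FH} for conditions on the support when $S_\mu' \in H^p$, and \cite{BN} for logarithmic gauges. In another direction, Ivrii \cite{critical, critical2} parametrized all inner functions by cyclic subspaces of a weighted Bergman space. That correspondence does not involve an explicit condition on $\mu$, and we will not use it.

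In $\mathscr J$, the image of $F \to \inn F'$ is closed under products, and one would like the same to be true in $H^p$. It already fails for two factors:

\begin{theorem}
\label{no-product-thm}
For $0 < p < 1/2$, there are inner functions $F_1, F_2$ with derivatives in $H^p$ such that no inner function $F$ with $F' \in H^p$ has $\inn F'$ divisible by both $\inn F_1'$ and $\inn F_2'$.
\end{theorem}

Thus products cannot be removed from Theorem \ref{inner-thm}, and no condition that is preserved under multiplication describes the image itself. We do not give a description of that image.

It was observed in \cite{ivrii} that the measures excluded by Theorem \ref{ivrii-thm} are the ones in the Korenblum-Roberts theorem \cite{korenblum, roberts} on cyclic vectors in Bergman spaces. This connection persists for exponential weights:

\begin{theorem}
\label{cyclic-thm}
Let $b, \gamma > 0$. A singular inner function $S_\mu$ is cyclic in the Bergman space $A^2$ with weight $\exp(-b(1-|z|)^{-\gamma})$ if and only if
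$$
\int_0^1 \biggl ( \frac{t}{P_\mu((1-t)\xi)} \biggr )^{\frac{1}{1+\gamma}} \frac{dt}{t^2} = \infty, \qquad \text{for } \mu\text{-a.e. } \xi.
$$
\end{theorem}

For $\gamma \ge 1$, the condition always holds, and this case is known, as is the case of a point mass; see \cite{EKS, BEH, BLM} and the references there. For $0 < \gamma < 1$, we are not aware of an earlier characterization.

\subsection{Strategy}

It is convenient to replace $P_\mu/t$ by a comparable quantity that is monotone in $t$:
$$
h_\mu(\zeta, t) = \int_\Sp \frac{d\mu(\eta)}{(t + |\zeta - \eta|)^n}, \qquad \zeta \in \Sp, \quad t \ge 0.
$$
For a compact set $E \subset \Sp$, write $d_E(\zeta) = \dist(\zeta, E)$. In Section \ref{sec:wiener}, we will show:

\begin{lemma}[Structure lemma]
\label{structure-lemma}
For any gauge $\Phi$, the following are equivalent:

{\em (a)} $\mu$ is $\Phi$-admissible.

{\em (b)} $\mu$ is concentrated on a countable union of compact sets $E$ with
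\begin{equation}
\label{eq:set-condition}
\int_\Sp \Phi \bigl (h_\mu(\zeta, d_E(\zeta)) \bigr )\, dm(\zeta) < \infty.
\end{equation}

{\em (c)} $\mu$ is a countable sum of measures $\sigma$ with
\begin{equation}
\label{eq:piece-condition}
\int_\Sp \Phi \bigl (h_\sigma(\zeta, 0) \bigr )\, dm(\zeta) < \infty.
\end{equation}
\end{lemma}

In the disk, $2h_\sigma(\zeta,0) = |S_\sigma'(\zeta)|$, so for $\Phi = \lambda^p$, condition (\ref{eq:piece-condition}) says that $S'_\sigma \in H^p$. Condition (\ref{eq:set-condition}) is close to the criterion for $S'_\mu \in H^p$ in \cite[Section 5]{IN}.

In Section \ref{sec:existence}, we construct solutions from (c) with a Phragm\'en-Lindel\"of argument. In Section \ref{sec:necessity}, we show that deficiency measures satisfy (b). The main point there is that at $\mu$-a.e.~point, $P_\mu/t$ is much larger than the slope of $\um$. This takes the place of the Roberts decomposition used in \cite{ivrii, IN}. Sections \ref{sec:inner} and \ref{sec:cyclic} deal with inner functions.

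\subsection{Notation}

We normalize the Poisson kernel as $(1-|x|^2)/|x-\eta|^n$, so that $|S_\mu| = e^{-P_\mu}$ in the disk. The Green potential $G\nu$ is normalized by $-\Delta G\nu = \nu$. We write $\Sp(\xi, t) = \Sp \cap B(\xi,t)$ for a cap and $\fint$ for an average. The letters $c, C$ denote positive constants which may change from line to line. A gauge is subadditive and satisfies $\Phi(K\lambda) \asymp \Phi(\lambda)$ for each fixed $K > 0$. The triangle inequality shows that
\begin{equation}
\label{eq:poisson}
P_\mu((1-t)\zeta) \asymp t\, h_\mu(\zeta,t), \qquad 0 < t \le 1,
\end{equation}
and that for $K \ge 1$,
\begin{equation}
\label{eq:harnack}
h_\mu(\zeta',t') \ge K^{-n} h_\mu(\zeta,t) \qquad \text{whenever} \quad t' + |\zeta - \zeta'| \le Kt.
\end{equation}

\section{Background on nearly-maximal solutions}
\label{sec:background}

Solutions of (\ref{eq:pde}) are understood to be subharmonic functions that satisfy the equation in the sense of distributions. We refer to \cite{AG} for classical potential theory. We will use Kato's inequality \cite[Chapter 6]{ponce}: if $\varphi, k \in L^1_{\mathrm{loc}}$ and $\Delta \varphi \ge k$, then $\Delta \varphi^+ \ge k \chi_{\{\varphi > 0\}}$.

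\subsection{The maximal solution}

By the work of Keller \cite{keller} and Osserman \cite{osserman}, $\um$ tends to $+\infty$ at the boundary and dominates every subharmonic function with $\Delta u \ge f(u)$. Being unique, it is radial. For $0 < t \le 1$, set
$$
U(t) = \um((1-t)\zeta), \qquad \rho(t) = f(U(t)), \qquad w(t) = \int_t^1 \rho,
$$
and let $\Psi(\lambda) = \int_0^1 \min(w(t), \lambda)\, dt$.

\begin{lemma}
\label{profile-lemma}
The functions $U, \rho, w$ are continuous, non-increasing, and tend to $\infty$ as $t \to 0$. Moreover,

{\em (i)} $w/n \le -U' \le w$,

{\em (ii)} $1 + \Phi_f \asymp 1 + \Psi$,

{\em (iii)} $\Psi(w(a)) = \int_a^1 t\rho(t)\, dt$ for $0 < a \le 1$,

{\em (iv)} $\min(U(t), \lambda t) \le |U(1)| + \Psi(\lambda)$ for $0 < t \le 1$ and $\lambda > 0$.
\end{lemma}

\begin{proof}
With $r = 1-t$, the divergence theorem gives
$$
-U'(t) = r^{1-n} \int_0^r s^{n-1} \rho(1-s)\, ds.
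$$
Hence $U$ and $\rho$ are non-increasing. The upper bound in (i) is immediate, and the lower bound is Chebyshev's integral inequality for the non-decreasing functions $s^{n-1}$ and $\rho(1-s)$. As $U(0+) = \infty$, it follows that $w$ and $\rho$ are unbounded.

The derivatives of $w^2$ and $2\mathcal F(U)$ are $-2\rho w$ and $2\rho U'$. By (i), $w \asymp |U'| \asymp \sqrt{2\mathcal F(U)}$ on some interval $(0,t_0]$ where $U > 0$. The substitution $s = U(t)$ gives
$$
\int_{U(t_0)}^\infty \min \biggl (1, \frac{\lambda}{\sqrt{2\mathcal F(s)}} \biggr ) ds \, \asymp \, \int_0^{t_0} \min(w, \lambda)\, dt.
$$
The remaining parts of the two integrals are bounded, which proves (ii).

Integrating by parts, $\int_a^1 t\rho\, dt = a w(a) + \int_a^1 w = \Psi(w(a))$. For (iv), choose $a$ with $w(a) = \lambda$. If $t \le a$, then $\lambda t \le a w(a)$. If $t \ge a$, then $U(t) \le U(1) + \int_a^1 w$.
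\end{proof}

\subsection{The Riesz decomposition}

Suppose $u$ is nearly-maximal. Put
$$
v = \um - u \ge 0, \qquad g = f(\um) - f(u) \ge 0.
$$
The function $v - G\nu$ has the locally bounded Laplacian $g$, and its spherical means are bounded above. It therefore equals $H - Gg$ with $H$ harmonic. Since $-H \le G\nu$, we have $H \ge 0$, and so
\begin{equation}
\label{eq:riesz}
v = P_\mu + G\nu - Gg, \qquad \int_\B (1-|x|)\, g(x)\, dx < \infty,
\end{equation}
for a finite measure $\mu \ge 0$. The spherical means of a Green potential tend to zero, so $\mu$ is the deficiency measure of $u$.

\begin{lemma}[Comparison principle]
\label{comparison-lemma}
Let $u_1, u_2$ be nearly-maximal solutions with data $(\mu_1, \nu_1)$ and $(\mu_2, \nu_2)$. If $\mu_1 \le \mu_2$ and $\nu_1 \le \nu_2$, then $u_2 \le u_1$.
\end{lemma}

\begin{proof}
As $\Delta(u_2 - u_1) \ge f(u_2) - f(u_1)$, Kato's inequality shows that $(u_2 - u_1)^+$ is subharmonic. By (\ref{eq:riesz}), it lies below the potential $Gg_2$, so it vanishes.
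\end{proof}

In particular, the map in Theorem \ref{main-thm} is injective. We also record a form of Hopf's lemma:

\begin{lemma}
\label{hopf-lemma}
If $\varphi \ge 0$ is superharmonic in $B(x_0,R)$, then
$$
\varphi(x) \ge c \cdot \frac{R - |x - x_0|}{R} \fint_{B(x_0, R/2)} \varphi, \qquad x \in B(x_0,R),
$$
where $c$ depends only on $n$.
\end{lemma}

\begin{proof}
By scaling and the Riesz representation, it is enough to treat the Poisson and Green kernels of $\B$. The Poisson kernel is $\gtrsim 1-|x|$ and has average 1 on $B(0,1/2)$. The Green kernel satisfies $G(x,y) \gtrsim (1-|x|)(1-|y|)$ and has average $\lesssim 1-|y|$.
\end{proof}

\subsection{Solutions and inner functions}

Let $n = 2$ and $f(s) = 4e^{2s}$. Then $\um = \log \lambda_\D$, $w(t) \asymp 1/t$ for small $t$, and $1 + \Phi_f(\lambda) \asymp 1 + \log(1+\lambda)$. The following dictionary is contained in \cite{ivrii}.

\begin{lemma}
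\label{dictionary-lemma}
Let $Z$ be a Blaschke sequence and $\nu = 2\pi \sum_{z \in Z} \delta_z$. The nearly-maximal solutions of $\Delta u = 4e^{2u} + \nu$ are the functions $\log \lambda_F$, where $F \in \mathscr J$ has critical set $Z$. The map $F$ is unique up to $\aut(\D)$, the deficiency measure is $\sigma(F')$, and $\lambda_F \ge |\inn F'| \lambda_\D$.
\end{lemma}

Indeed, by Liouville's theorem, every solution is of the form $\log \lambda_F$, with $F$ unique up to $\aut(\D)$. For a nearly-maximal solution, (\ref{eq:riesz}) gives $\lambda_F \ge |B_Z| e^{-P_\mu} \lambda_\D$, where $B_Z$ is the Blaschke product with zeros $Z$. This forces $F \in \mathscr J$ by \cite[Lemma 3.6]{ivrii}. Conversely, for $F \in \mathscr J$, the measures $\log(\lambda_\D/\lambda_F)(r\zeta)\, dm$ converge to $\sigma(F')$ by \cite[Lemmas 3.1 and 3.3]{ivrii}.

\section{The Wiener integral}
\label{sec:wiener}

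In this section, we prove the structure lemma. We may assume that $\mu \ne 0$. By the differentiation theorem for Radon measures \cite[Chapter 2]{mattila}, $\liminf_{t \to 0} \mu(\Sp(\xi,t))/t^{n-1} > 0$ for $\mu$-a.e.~$\xi$. Consequently,
\begin{equation}
\label{eq:density}
\inf_{0 < t \le 2} t\, h_\mu(\xi,t) > 0, \qquad \text{for } \mu\text{-a.e. } \xi.
\end{equation}
Differentiating $h_\mu$ in $t$ shows that for $K > 0$ and $0 \le d \le 2$,
\begin{equation}
\label{eq:identity}
\Phi(K h_\mu(\zeta,d)) - \Phi(K h_\mu(\zeta,2)) = nK \int_\Sp \int_d^2 \frac{\Phi'(K h_\mu(\zeta,t))}{(t + |\zeta - \eta|)^{n+1}}\, dt\, d\mu(\eta).
\end{equation}
The second term on the left is bounded in $\zeta$.

\begin{lemma}
\label{upper-lemma}
If $W_\Phi \mu$ is bounded on a non-empty compact set $E$, then (\ref{eq:set-condition}) holds.
\end{lemma}

\begin{proof}
By (\ref{eq:poisson}), there are constants $A, N$ such that
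$$
\int_0^4 \Phi'(A h_\mu(\xi,s))\, \frac{ds}{s^2} \le N, \qquad \xi \in E.
$$
(The range $1 \le s \le 4$ is harmless since $h_\mu$ is bounded below there.) Fix $\eta \in \Sp$ and let $\xi \in E$ be a closest point to $\eta$. Suppose $t \ge d_E(\zeta)$ and write $s = t + |\zeta - \eta|$. Then $|\eta - \xi| \le |\eta - \zeta| + d_E(\zeta) \le s$, so $t + |\zeta - \xi| \le 2s$. By (\ref{eq:harnack}), $h_\mu(\zeta,t) \ge 2^{-n} h_\mu(\xi,s)$. With $K = 2^n A$, we obtain
$$
\int_\Sp \int_{d_E(\zeta)}^2 \frac{\Phi'(K h_\mu(\zeta,t))}{(t + |\zeta - \eta|)^{n+1}}\, dt\, dm(\zeta)
\, \le \, \int_0^4 \frac{\Phi'(A h_\mu(\xi,s))}{s^{n+1}}\, m(\Sp(\eta,s))\, ds \, \le \, CN.
$$
This bound is uniform in $\eta$. Integrating against $d\mu(\eta)$ and using (\ref{eq:identity}) gives the lemma.
\end{proof}

\begin{lemma}
\label{lower-lemma}
A measure $\sigma$ which satisfies (\ref{eq:piece-condition}) is singular and $\Phi$-admissible.
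\end{lemma}

\begin{proof}
The function $h_\sigma(\cdot, 0)$ is finite $m$-a.e., while by (\ref{eq:density}), it is infinite $\sigma$-a.e. Hence $\sigma \perp m$. We now integrate (\ref{eq:identity}) over $\zeta$ with $d = 0$, keeping only the region $|\zeta - \eta| < t < 1$. There, $h_\sigma(\zeta,t) \le 2^n h_\sigma(\eta,t)$, so
$$
\int_\Sp \Phi(K h_\sigma(\zeta,0))\, dm \, \gtrsim \, K \int_\Sp \int_0^1 \Phi'(2^n K h_\sigma(\eta,t))\, \frac{dt}{t^2}\, d\sigma(\eta).
$$
For small $K$, the inner integral dominates $W_\Phi \sigma(\eta)$ by (\ref{eq:poisson}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{structure-lemma}]
The implication (a) $\Rightarrow$ (b) follows from Lemma \ref{upper-lemma} and the inner regularity of $\mu$. If $\sigma \le \mu|_E$, then
\begin{equation}
\label{eq:restriction}
h_\sigma(\zeta,0) \le 2^n h_\mu(\zeta, d_E(\zeta)),
\end{equation}
because $|\zeta - \eta| \ge d_E(\zeta)$ for $\eta \in E$. This gives (b) $\Rightarrow$ (c). Finally, $\sigma \le \mu$ implies $W_\Phi \mu \le W_\Phi \sigma$, so (c) $\Rightarrow$ (a) follows from Lemma \ref{lower-lemma}.
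\end{proof}

By (c), admissible measures are singular, a finite measure which is a countable sum of admissible ones is admissible, and gauges with $1 + \Phi_1 \asymp 1 + \Phi_2$ have the same admissible measures. The proof also shows:

\begin{corollary}
\label{dichotomy-cor}
If $W_\Phi \mu = \infty$ $\mu$-a.e., then no measure $0 \ne \sigma \le \mu$ is $\Phi$-admissible. Otherwise, some measure $0 \ne \sigma \le \mu$ satisfies (\ref{eq:piece-condition}).
\end{corollary}

Condition (\ref{eq:set-condition}) passes to compact subsets of $E$. In view of (\ref{eq:density}) and (\ref{eq:harnack}), we may therefore choose the sets in (b) so that
\begin{equation}
\label{eq:two-sided}
c/d_E(\zeta) \, \le \, h_\mu(\zeta, d_E(\zeta)) \, \le \, \mu(\Sp)/d_E(\zeta)^n,
\end{equation}
with $c > 0$ depending on $E$. The upper bound holds for every $E$. Taking logarithms, we get:

\begin{corollary}
\label{bc-cor}
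A measure is $\log(1+\lambda)$-admissible if and only if it is concentrated on a countable union of compact sets $E$ with $\log d_E \in L^1(m)$.
\end{corollary}

Together with Lemma \ref{dictionary-lemma}, this identifies Theorem \ref{ivrii-thm} as a special case of Theorem \ref{main-thm}.

\section{Constructing solutions}
\label{sec:existence}

In this section, $\Phi = \Phi_f$. We show that every admissible measure is a deficiency measure.

\subsection{A Phragm\'en-Lindel\"of principle}

\begin{lemma}
\label{pl-lemma}
Suppose $\sigma$ satisfies (\ref{eq:piece-condition}). There is a function $\phi \ge 1$ in $L^1(m)$ whose Poisson extension $Q$ has the following property. If $\varphi \le \um$ is subharmonic in $\B$ and $\varphi - \um + P_\sigma$ is bounded above, then
$$
\varphi \le 3Q - P_\sigma \qquad \text{on } \Omega = \{ P_\sigma > 2Q \}.
$$
\end{lemma}

\begin{proof}
At $x = (1-t)\zeta$, parts (ii) and (iv) of Lemma \ref{profile-lemma} and (\ref{eq:poisson}) give
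$$
\min(\um, P_\sigma)(x) \le C \bigl (1 + \Phi(h_\sigma(\zeta,t)) \bigr ).
$$
By (\ref{eq:harnack}), $h_\sigma(\zeta',0) \ge h_\sigma(\zeta,t)$ on the cap $\Sp(\zeta,t)$, whose harmonic measure from $x$ is bounded below. Hence, if $\phi$ is a large multiple of $1 + \Phi(h_\sigma(\cdot,0))$, then $\min(\um, P_\sigma) \le Q$ in $\B$. In particular, $\um \le Q$ on $\overline \Omega \cap \B$.

The subharmonic function $\varphi + P_\sigma - 3Q$ is therefore bounded above on $\Omega$ and is at most $Q + 2Q - 3Q = 0$ on $\partial \Omega \cap \B$. Its positive part, extended by zero outside $\Omega$, is a bounded subharmonic function in $\B$. Since $\sigma$ is singular and $Q \ge 1$, almost every radius eventually stays outside $\Omega$. The extended function thus has radial limits $0$ a.e., and so it vanishes identically.
\end{proof}

\subsection{Truncating the absorption}
\label{sec:truncation}

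Let $\mu \ge 0$ be any finite measure on $\Sp$. Set $V = P_\mu + G\nu$ and
$$
g(x,s) = f(\um(x)) - f(\um(x) - s^+) \, \in \, [0, f(\um(x))].
$$
For $0 < r < 1$, the operator $\psi \to G \bigl [\chi_{B(0,r)}\, g(\cdot, V - \psi) \bigr ]$ maps $C(\overline \B)$ continuously into a compact subset of itself. By Schauder's theorem, it has a fixed point $\psi_r \ge 0$, which vanishes on $\Sp$. The function $v_r = V - \psi_r$ satisfies
$$
\Delta v_r = \chi_{B(0,r)}\, g(\cdot, v_r) - \nu.
$$
By Kato's inequality, $(-v_r)^+$ and $(v_{r'} - v_r)^+$ with $r' > r$ are subharmonic. Both lie below $\psi_r$, so both vanish. Thus the $v_r$ decrease to a function $v$ with $0 \le v \le V$ as $r \to 1$. By dominated convergence, $u = \um - v$ solves (\ref{eq:pde}). It is nearly-maximal, and its deficiency measure $\mu'$ is at most $\mu$. Note that each function $u_r = \um - v_r$ is subharmonic.

\begin{proof}[Proof of Theorem \ref{main-thm}: existence]
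Suppose $\mu$ is admissible. We must show that $\mu' \ge \mu$. By the structure lemma and the subadditivity of $\Phi$, $\mu$ is an increasing limit of measures $\sigma$ which satisfy (\ref{eq:piece-condition}). Fix one of them. Since $u_r - \um + P_\sigma \le \psi_r$ is bounded above, Lemma \ref{pl-lemma} applies to $\varphi = u_r$. It gives
$$
v_r \ge P_\sigma - 3Q - |U(1)|
$$
on $\Omega$. Outside $\Omega$, this inequality follows from $v_r \ge 0$. Letting $r \to 1$ and passing to boundary measures, we see that $\mu' \ge \sigma - (3\phi + |U(1)|)\, m$. As $\sigma$ is singular and $\mu' \ge 0$, we conclude that $\mu' \ge \sigma$. Hence $\mu' = \mu$.
\end{proof}

\section{Deficiency measures are admissible}
\label{sec:necessity}

Throughout this section, $u$ is a nearly-maximal solution with deficiency measure $\mu \ne 0$, the functions $v$ and $g$ are as in (\ref{eq:riesz}), and $h = h_\mu$. We will bound the integrand in (\ref{eq:set-condition}) by the integral of $(1-|x|)\, g$ along a radius.

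\subsection{Behaviour at a typical point}

The first part of the next lemma is an averaged form of the Fatou-Na\"im-Doob theorem. Fang and He \cite{FH} combine that theorem with (\ref{eq:riesz}) in their counterexample. The second part is a Fubini argument in the spirit of \cite[Section 3]{IN}.

\begin{lemma}
\label{typical-lemma}
For $\mu$-a.e.~$\xi$, we have
\begin{equation}
\label{eq:fatou}
\fint_{\Sp(\xi,4t)} Gg((1-t)\zeta)\, dm(\zeta) = o \bigl (t\, h(\xi,t) \bigr ), \qquad t \to 0,
\end{equation}
\begin{equation}
\label{eq:absorption}
\int_0^{1/2} \frac{1}{h(\xi,t)} \fint_{\Sp(\xi,t)} g((1-t)\zeta)\, dm(\zeta)\, dt < \infty.
\end{equation}
\end{lemma}

\begin{proof}
For $t \le 1/2$ and $y \in \B$,
$$
\fint_{\Sp(\xi,4t)} G((1-t)\zeta, y)\, dm(\zeta) \, \lesssim \, \frac{t\,(1-|y|)}{(t + |y - \xi|)^n}.
$$
When $|y - \xi| \ge 10t$, this follows from $G(x,y) \lesssim (1-|x|)(1-|y|)|x-y|^{-n}$. Otherwise, it follows from the fact that the mean of $G(\cdot, y)$ over the whole sphere of radius $1-t$ is $\lesssim 1-|y|$. In terms of the finite measure $d\omega = (1-|y|)\, g(y)\, dy$, the left side of (\ref{eq:fatou}) is therefore
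$$
\lesssim \, t \int_0^\infty \frac{\omega(B(\xi,s))}{(t+s)^{n+1}}\, ds, \qquad \text{while} \qquad h(\xi,t) = n \int_0^\infty \frac{\mu(B(\xi,s))}{(t+s)^{n+1}}\, ds.
$$
As $\omega$ and $\mu$ are mutually singular measures in $\mathbb{R}^n$, the ratio $\omega(B(\xi,s))/\mu(B(\xi,s))$ tends to $0$ as $s \to 0$ for $\mu$-a.e.~$\xi$. Since $h(\xi,t) \to \infty$ by (\ref{eq:density}), we get (\ref{eq:fatou}).

If $|\xi - \zeta| < t$, then $h(\xi,t) \gtrsim \mu(\Sp(\zeta,t))\, t^{-n}$. By Fubini's theorem, the integral of (\ref{eq:absorption}) against $d\mu(\xi)$ is $\lesssim \int_0^{1/2} \int_\Sp t\, g((1-t)\zeta)\, dm\, dt$, which is finite by (\ref{eq:riesz}).
\end{proof}

\begin{lemma}[Slope lemma]
\label{slope-lemma}
For $\mu$-a.e.~$\xi$, we have $w(t) = o(h(\xi,t))$ as $t \to 0$.
\end{lemma}

\begin{proof}
{\em Step 1.} Fix $\xi$ as in Lemma \ref{typical-lemma}. Let $k(t) = c\, h(\xi,t)$, with $c$ so small that $P_\mu((1-t)\zeta) \ge 2t k(t)$ for $\zeta \in \Sp(\xi,t)$. Recall that $v \ge P_\mu - Gg$. By (\ref{eq:fatou}), for small $t$, we have $v((1-t)\zeta) \ge t k(t)$ on at least half of this cap. As $f$ is non-decreasing, (\ref{eq:absorption}) implies that
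$$
\varepsilon(T) \, := \, \int_0^T \frac{\rho(t) - f \bigl (U(t) - t k(t) \bigr )}{k(t)}\, dt \, \to \, 0, \qquad \text{as } T \to 0.
$$

{\em Step 2.} Fix $0 < a < T$. Call a pair $(t,s)$ {\em close} if $a \le t \le s \le T$ and $(s-t)\, w(a) \le t k(t)$. For a close pair, Lemma \ref{profile-lemma}(i) gives $U(t) - t k(t) \le U(s)$. Hence, for $a \le t \le T$, the numerator above is at least the mass that the positive measure $-d\rho$ gives to the interval $\{ s : (t,s) \text{ is close} \}$.

Given $s \in [a,T]$, let
$$
\ell = \frac{(s-a)\, k(s)}{2(w(a) + k(a))} \, \le \, \frac{s-a}{2}.
$$
If $s - \ell \le t \le s$, then $t \ge \max(a, s/2)$, so $k(s) \le k(t) \le 2^n k(s)$. Furthermore, $(s-t)\, w(a) \le s k(s)/2 \le t k(t)$, so the pair $(t,s)$ is close. Changing the order of integration,
$$
\varepsilon(T) \, \ge \, \frac{2^{-n-1}}{w(a) + k(a)} \int_a^T (s-a)\, (-d\rho(s))
\, = \, \frac{w(a) - w(T) - (T-a)\rho(T)}{2^{n+1} (w(a) + k(a))}.
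$$
Since $w(a) \to \infty$, it follows that
$$
\limsup_{a \to 0} \frac{w(a)}{w(a) + k(a)} \le 2^{n+1} \varepsilon(T).
$$
It remains to let $T \to 0$.
\end{proof}

\subsection{A linear barrier}

We call a compact set $E \subset \Sp$ {\em good} if (\ref{eq:fatou}) and the conclusion of the slope lemma hold uniformly for $\xi \in E$. By Egorov's theorem, $\mu$ is concentrated on a countable union of good sets.

\begin{lemma}
\label{barrier-lemma}
If $E$ is good, there are constants $c_1 > 0$ and $0 < T < 1/4$ such that whenever $s > 0$ and $d_E(\zeta) \le s \le T$, we have $c_1 h(\zeta,s) \ge 3w(s/2)$ and
\begin{equation}
\label{eq:barrier}
u((1-t)\zeta) \le U(a) - c_1 (t-a)\, h(\zeta,s), \qquad 0 < a \le s/2, \quad a < t \le s.
\end{equation}
\end{lemma}

\begin{proof}
Pick $\xi \in E$ with $|\xi - \zeta| \le s$ and let $x_0 = (1-s)\zeta$. Every point of $B(x_0, s/4)$ has the form $(1-t')\zeta'$ with $3s/4 < t' < 5s/4$ and $\zeta' \in \Sp(\xi, 4t')$. By (\ref{eq:fatou}) and (\ref{eq:harnack}), the average of $Gg$ over this ball is $o(s\, h(\zeta,s))$, uniformly as $s \to 0$. The average of $P_\mu$ is $P_\mu(x_0)$. Thus, for small $T$,
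$$
\fint_{B(x_0, s/4)} v \, \gtrsim \, s\, h(\zeta,s).
$$
On the ball $B(x_0, s-a) \subset B(0, 1-a)$, the function $U(a) - u$ is superharmonic and is at least $v \ge 0$. Applying Lemma \ref{hopf-lemma} on this ball gives (\ref{eq:barrier}), with $c_1$ depending only on $n$. Finally, $w(s/2) = o(h(\xi, s/2))$ uniformly on $E$ and $h(\xi, s/2) \lesssim h(\zeta,s)$, so the first assertion holds after decreasing $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}: admissibility]
By the structure lemma, it suffices to verify (\ref{eq:set-condition}) with $\Phi = \Phi_f$ for a good set $E$. If $c_1 h(\zeta,s) \ge 3w(a)$, then (\ref{eq:barrier}) and Lemma \ref{profile-lemma}(i) show that
\begin{equation}
\label{eq:shift}
u((1-t)\zeta) \, \le \, U(a) - 3(t-a)\, w(a) \, \le \, U(3t - 2a).
\end{equation}
In particular, taking $s = t$ and $a = t/2$,
\begin{equation}
\label{eq:star}
u((1-t)\zeta) \le U(2t), \qquad d_E(\zeta) \le t \le T.
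\end{equation}

Suppose that $d = d_E(\zeta) \in (0,T]$, and define $a$ by $3w(a) = c_1 h(\zeta,d)$. By Lemma \ref{barrier-lemma}, $a \le d/2$. We use (\ref{eq:shift}) with $s = d$ for $t \le d$, and (\ref{eq:star}) for $t \ge d$. In both cases, $u((1-t)\zeta) \le U(2t-a)$, and so
$$
g((1-t)\zeta) \ge \rho(t) - \rho(2t-a), \qquad a < t \le T.
$$
A change of variables gives
$$
\int_a^T t \rho(2t-a)\, dt \, = \, \int_a^{2T-a} \frac{s+a}{4}\, \rho(s)\, ds \, \le \, \frac{1}{2} \int_a^1 s \rho(s)\, ds.
$$
By Lemma \ref{profile-lemma}(iii), we arrive at
\begin{equation}
\label{eq:radial}
\int_0^T t\, g((1-t)\zeta)\, dt \, \ge \, \frac{1}{2}\, \Psi(w(a)) - \int_T^1 t\rho(t)\, dt.
\end{equation}
The left side is an integrable function of $\zeta$ by (\ref{eq:riesz}).

If $\zeta \in E$, then (\ref{eq:star}) gives (\ref{eq:radial}) for every $a \in (0,T)$, so the left side is infinite. Hence $m(E) = 0$. Where $0 < d_E \le T$, we have $w(a) = c_1 h(\zeta, d_E(\zeta))/3$, and Lemma \ref{profile-lemma}(ii) shows that $\Phi_f(h(\zeta, d_E(\zeta)))$ is integrable. Where $d_E > T$, this function is bounded.
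\end{proof}

\section{Applications to inner functions}
\label{sec:inner}

We now specialize to $n = 2$ and $f(s) = 4e^{2s}$, and prove Theorems \ref{inner-thm} and \ref{no-product-thm}. The gauge $\Phi \gtrsim \log(1+\lambda)$ is no longer tied to $f$.

\subsection{A lower bound for the angular derivative}

\begin{lemma}
\label{angular-lemma}
If $F \in \mathscr J$, then $\mu = \sigma(F')$ is concentrated on a countable union of compact null sets $E$ such that
$$
|F'(\zeta)| \ge c_E\, h_\mu(\zeta, d_E(\zeta))
$$
for a.e.~$\zeta$ sufficiently close to $E$. In particular, if $F \in \mathscr J_\Phi$, then $\mu$ is $\Phi$-admissible.
\end{lemma}

\begin{proof}
{\em Step 1.} Let $h = h_\mu$ and let $E$ be a good set for $u = \log \lambda_F$. As we saw above, $m(E) = 0$. Taking $s = t$ and $a = t/2$ in (\ref{eq:barrier}), we get
\begin{equation}
\label{eq:contraction}
\lambda_F((1-t)\zeta) \le \frac{2}{t} \exp \bigl (-c\, t\, h(\zeta,t) \bigr ), \qquad d_E(\zeta) \le t \le T.
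\end{equation}
By Theorem \ref{main-thm}, $\mu$ is $\log(1+\lambda)$-admissible. After splitting $E$ into smaller compact sets, we may therefore assume that $\int_0^1 \frac{dt}{t^2 h(\xi,t)}$ is bounded on $E$. Since $e^{-x} \le 1/x$, the radii ending in $E$ are mapped by $F$ to curves of uniformly bounded hyperbolic length. (That $F$ has a radial limit inside the disk $\sigma(F')$-a.e.~is due to Ivrii and Kreitner \cite{IK}.)

\medskip

{\em Step 2.} Suppose $s = 4d_E(\zeta) > 0$ is small. Put $z_0 = (1-s)\zeta$ and $M = s\, h(\zeta,s)$. The point $z_0$ is a bounded hyperbolic distance from a radius ending in $E$, so $|F(z_0)| \le \kappa < 1$, with $\kappa$ independent of $\zeta$. By the slope lemma, $M \to \infty$ uniformly as $s \to 0$. Let
$$
\tilde F = \frac{F - F(z_0)}{1 - \overline{F(z_0)} F}.
$$
The estimate (\ref{eq:contraction}) applies throughout $B(z_0, s/8)$. As $|\tilde F'| \le \lambda_F$, we have $|\tilde F| \le Ce^{-cM}$ on this ball. Lemma \ref{hopf-lemma}, applied to $-\log |\tilde F|$ on $B(z_0,s)$, gives
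$$
-\log |\tilde F((1-t)\zeta)| \, \gtrsim \, (t/s)\, M \, = \, t\, h(\zeta,s), \qquad 0 < t \le s.
$$
For a.e.~$\zeta$, the angular derivative exists, and we may divide by $t$ and let $t \to 0$ to obtain $|\tilde F'(\zeta)| \gtrsim h(\zeta,s) \gtrsim h(\zeta, d_E(\zeta))$. It remains to note that $|\tilde F'| \le \frac{1+\kappa}{1-\kappa} |F'|$. The last assertion follows from the structure lemma.
\end{proof}

\subsection{An upper bound}

Estimating the curvature of the image of a geodesic by the hyperbolic distortion is a known device, see for instance \cite{IU}. We need it in the following form:

\begin{lemma}
\label{injective-lemma}
Let $F$ be an inner function, $J$ an open arc of the circle, and $H_J$ the hyperbolic half-plane resting on $J$. If $\lambda_F \ge \lambda_\D/\sqrt 2$ on $H_J$, then $\int_J |F'|\, dm \le 1$.
\end{lemma}

\begin{proof}
We claim that $F$ is injective on $H_J$. Suppose $F(z_1) = F(z_2)$ with $z_1 \ne z_2$. Choose $z_0$ on the geodesic segment $[z_1,z_2] \subset H_J$ to maximize the hyperbolic distance from $F(z_0)$ to $F(z_1)$, and normalize so that $z_0 = F(z_0) = 0$. The image of the segment lies in a closed hyperbolic disk whose boundary passes through $0$. This is a Euclidean disk of radius less than $1/2$, so the image has Euclidean curvature greater than $2$ at the origin. On the other hand, the Schwarz lemma for $F(z)/z$ shows that this curvature is at most
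$$
\frac{|F''(0)|}{|F'(0)|^2} \, \le \, \frac{2(1 - |F'(0)|^2)}{|F'(0)|^2} \, \le \, 2.
$$
This proves the claim.

By Frostman's theorem, some M\"obius shift of $F$ is a Blaschke product. It has at most one zero in $H_J$, so $F$ extends analytically across $J$, and $F' \ne 0$ on $J$. If two points of $J$ had the same image, so would two nearby points of $H_J$. Hence $F$ maps $J$ injectively into the circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inner-thm}]
Necessity follows from Lemma \ref{angular-lemma}, since admissibility is preserved by countable sums.

Conversely, each Blaschke factor $\beta$ is the inner part of $(\beta^2)'$. By the structure lemma, it remains to treat a measure $\sigma \le \mu|_E$, where $E$ satisfies (\ref{eq:set-condition}) and (\ref{eq:two-sided}). As $\Phi \gtrsim \log(1+\lambda)$, the set $E$ is Beurling-Carleson. There is thus a function $F \in \mathscr J$ with $\inn F' = S_\sigma$, and it satisfies $\lambda_F \ge e^{-P_\sigma} \lambda_\D$. We check that $F \in \mathscr J_\Phi$.

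Decompose the complement of $E$ into Whitney arcs $I$. By (\ref{eq:harnack}), the function $h_\mu(\zeta, d_E(\zeta))$ is comparable to a constant $h_I$ on each $I$, and $h_I \gtrsim 1/|I|$ by (\ref{eq:two-sided}). Cut $I$ into $\lceil |I| h_I/\varepsilon \rceil$ equal arcs $J$. By (\ref{eq:restriction}), $P_\sigma \lesssim |J| h_I \le \varepsilon$ on $H_J$. We fix $\varepsilon > 0$ so small that Lemma \ref{injective-lemma} applies to all of these arcs. Then $m(J) \asymp 1/h_I$, and by Jensen's inequality,
$$
\int_J \Phi(|F'|)\, dm \, \le \, m(J)\, \Phi(1/m(J)) \, \lesssim \, \int_J \Phi \bigl (h_\mu(\zeta, d_E(\zeta)) \bigr )\, dm.
$$
Summing over $J$ and using (\ref{eq:set-condition}) completes the proof.
\end{proof}

\subsection{Failure of the product rule}

\begin{proof}[Proof of Theorem \ref{no-product-thm}]
For $j \ge 2$, let $I_j$ be the arc of length $\ell_j = 4^{-j}$ centered at $\exp(2^{-j} i)$, and let $N_j = \lceil \ell_j^{1-1/p} \rceil$. We construct two maps which contract at complementary scales above $I_j$.

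\medskip

{\em Step 1.} Let $F_1 = S_{\delta_1}$. Its derivative lies in $H^p$, and $\lambda_{F_1} = (P/\sinh P)\, \lambda_\D$ with $P = P_{\delta_1}$. For $\zeta \in I_j$ and $\ell_j \le t \le 1$, we have $P((1-t)\zeta) \gtrsim \min(t/\ell_j, 1/t)$. Hence $\lambda_{F_1}((1-t)\zeta) \lesssim \ell_j/t^2 + 1$, and
\begin{equation}
\label{eq:first-map}
\int_{\ell_j}^1 \lambda_{F_1}((1-t)\zeta)\, dt \le C.
\end{equation}

{\em Step 2.} Cut $I_j$ into $N_j$ equal arcs and let $\alpha_j$ give mass $\ell_j^2/N_j$ to each midpoint. Define an inner function by
$$
F_2 = \frac{H-1}{H+1}, \qquad H(z) = \int \frac{\eta + z}{\eta - z}\, d\alpha(\eta), \qquad \alpha = \sum_j \alpha_j.
$$
Then $|F_2'(r\zeta)| \le 2|H'(r\zeta)| \lesssim \sum_j h_{\alpha_j}(\zeta,0)$. If $\delta(\zeta)$ is the distance to the nearest atom of $\alpha_j$, then $h_{\alpha_j}(\zeta,0) \lesssim \ell_j^2/(N_j \delta^2) + N_j$ on $2I_j$, and $h_{\alpha_j}(\zeta,0) \le \ell_j^2/\delta^2$ elsewhere. As $p < 1/2$,
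$$
\int h_{\alpha_j}(\zeta,0)^p\, dm \, \lesssim \, \ell_j N_j^p + \ell_j^{2p} \, \lesssim \, \ell_j^p.
$$
Summing over $j$, we see that $F_2' \in H^p$.

Let $z = (1-t)\zeta$, where $\zeta$ is in the middle half of $I_j$ and $\ell_j/N_j \le t \le \ell_j$. Then $\re H(z) \gtrsim \ell_j$. Each $\alpha_k$ with $k \ne j$ contributes $O(\ell_k)$ to $H'(z)$. The contribution of $\alpha_j$ is a Riemann sum for
$$
\ell_j \int_{I_j} \frac{2\eta}{(\eta - z)^2}\, |d\eta| = O(1),
$$
where the bound comes from evaluating the primitive at the endpoints of $I_j$. The integrand has total variation $O(t^{-2})$, so the error is $O(\ell_j^2/(N_j t^2))$. Therefore,
\begin{equation}
\label{eq:second-map}
\lambda_{F_2}(z) = \frac{|H'(z)|}{2 \re H(z)} \lesssim \frac{1}{\ell_j} + \frac{\ell_j}{N_j t^2}, \qquad \int_{\ell_j/N_j}^{\ell_j} \lambda_{F_2}((1-t)\zeta)\, dt \le C.
\end{equation}

{\em Step 3.} Suppose $F \in \mathscr J$ and $\inn F'$ is divisible by both $\inn F_1'$ and $\inn F_2'$. By Lemmas \ref{comparison-lemma} and \ref{dictionary-lemma}, $\lambda_F \le \min(\lambda_{F_1}, \lambda_{F_2})$. From (\ref{eq:first-map}) and (\ref{eq:second-map}), we get $|F((1 - \ell_j/N_j)\zeta)| \le \kappa < 1$ on the middle half of $I_j$, with $\kappa$ independent of $j$. The Ahern-Clark inequality $|F'(r\zeta)| \le 4|F'(\zeta)|$ from \cite{AC} then forces $|F'(\zeta)| \gtrsim N_j/\ell_j$ a.e.~there. Hence
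$$
\int |F'|^p\, dm \, \gtrsim \, \sum_j \ell_j^{1-p} N_j^p \, = \, \infty. \qedhere
$$
\end{proof}

\section{Cyclic inner functions}
\label{sec:cyclic}

In this section, we prove Theorem \ref{cyclic-thm}. Write the weight as $e^{-2\Lambda}$ and let $\|\cdot\|$ be the norm of the space. Polynomials are dense since the weight is radial, so $S_\mu$ is cyclic if and only if $1$ lies in the closure $[S_\mu]$ of its polynomial multiples.

We take $\nu = 0$ and $f(s) = K s_+^q$, with $q = 1 + 2/\gamma$ and $K > 0$. The integral in the theorem is a multiple of $W_{\Phi_f} \mu$. The maximal solution is positive, and $\um \asymp \Lambda$ since $|U'| \asymp U^{(q+1)/2}$ near $t = 0$. Changing $K$ multiplies $\um$ by a constant, which can be made as large or as small as we like.

\begin{proof}[Proof of Theorem \ref{cyclic-thm}]
{\em Step 1.} Suppose that the integral is finite on a set of positive $\mu$-measure. By Corollary \ref{dichotomy-cor}, some measure $0 \ne \sigma \le \mu$ satisfies (\ref{eq:piece-condition}). Assume that $p_k S_\mu \to 1$ for some polynomials $p_k$. By the sub-mean value inequality, $\log |p_k S_\mu| \le C\Lambda + C$, with $C$ independent of $k$. Choose $K$ so that $\um \ge C\Lambda$. Since $\log |p_k S_\mu| + P_\sigma$ is bounded above for each $k$, Lemma \ref{pl-lemma} applies to $\log |p_k S_\mu| - C$. Letting $k \to \infty$ gives $P_\sigma \le 3Q + C$ on $\Omega$, and hence in all of $\D$. This is impossible since $\sigma$ is singular.

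\medskip

{\em Step 2.} Suppose that the integral is infinite $\mu$-a.e., and choose $K$ so that $\um \le \Lambda$. We run the construction of Section \ref{sec:truncation}. The measure $\mu' \le \mu$ is admissible by Theorem \ref{main-thm}, so it is zero by Corollary \ref{dichotomy-cor}. Thus $v = 0$, and by Dini's theorem, the subharmonic functions $u_r = \um - P_\mu + \psi_r$ increase to $\um$ uniformly on compact sets.

Given $\varepsilon > 0$, choose a cut-off function $\chi \in C_c^\infty(\D)$ with
$$
\int_\D \bigl (|1 - \chi|^2 + |\bar\partial \chi|^2 \bigr )\, e^{-2\um}\, dA < \varepsilon,
$$
and then $r$ so close to 1 that $\int |\bar\partial \chi|^2 e^{-2u_r}\, dA < \varepsilon$. By H\"ormander's theorem \cite[Theorem 4.4.2]{hormander}, the equation $\bar\partial \theta = \bar\partial \chi$ has a solution with $\int |\theta|^2 e^{-2u_r}\, dA \le C\varepsilon$, where $C$ is an absolute constant. The function $\varphi = \chi - \theta$ is holomorphic, and $\|\varphi - 1\|^2 \lesssim \varepsilon$ since $u_r \le \um \le \Lambda$. Furthermore,
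$$
\| \varphi/S_\mu \|^2 \, \le \, e^{2 \max \psi_r} \int_\D |\varphi|^2 e^{-2u_r}\, dA \, < \, \infty.
$$
Approximating $\varphi/S_\mu$ by polynomials shows that $\varphi \in [S_\mu]$. As $\varepsilon$ was arbitrary, $1 \in [S_\mu]$.
\end{proof}

\end{document}
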